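\documentclass[11pt]{article}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[dvipsnames]{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true, urlcolor=Blue, citecolor=Green, linkcolor=BrickRed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EMPH}[1]{\textbf{\emph{#1}}}
\newcommand{\dist}{\delta}
\newcommand{\cdist}{\check{\delta}}

\begin{document}

\begin{titlepage}

\title{Steiner Point Removal in Planar Graphs\\ via a Single Shortcut Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
Chang, Conroy, Le, Milenkovi\'c, Solomon, and Than~\cite{CCLMST23b} solved the \emph{Steiner point removal (SPR)} problem for planar graphs: every edge-weighted planar graph with a set of terminals has a minor on the terminals alone that distorts their distances by only a constant factor. In this note we give a short, self-contained proof of their theorem. Earlier proofs build the minor one distance scale at a time, with a new partition at each scale. We instead rescale every edge by its distance to the terminals, compute \emph{one} shortcut partition, and contract the Voronoi cells of its cluster graph. The partition is constructed here in full, by a variant of the buffered cop decomposition that uses minimum Steiner trees. The same proof gives distortion $2^{O(r)}$ for $K_r$-minor-free graphs.
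\end{abstract}

\end{titlepage}

\section{Introduction}

An instance of the \EMPH{Steiner Point Removal} (\EMPH{SPR}) problem consists of a finite undirected graph $G=(V,E,w)$ with nonnegative edge weights and a set $K\subseteq V$ of \EMPH{terminals}. A solution with \EMPH{distortion} $\alpha$ is an edge-weighted minor $M$ of $G$ with vertex set $K$ whose shortest-path distances satisfy
\[
\dist_G(t,t')\le \dist_M(t,t')\le \alpha\cdot \dist_G(t,t')\qquad\text{for all } t,t'\in K.
\]

The problem originates with Gupta~\cite{Gupta01}, who obtained distortion $8$ for trees. Chan, Xia, Konjevod, and Richa~\cite{CXKR06} proved that $8$ is optimal, and raised the planar case.

\begin{question}\label{q:main}
Can Steiner points be removed from every planar graph with constant distortion?
\end{question}

For general graphs the optimal distortion is $O(\log |K|)$~\cite{Filtser18} and $\Omega(\sqrt{\log |K|})$~\cite{CT24,CCCZ26}. After positive results for outerplanar graphs~\cite{BG08} and series-parallel graphs~\cite{HL22}, Question~\ref{q:main} was answered affirmatively by Chang, Conroy, Le, Milenkovi\'c, Solomon, and Than~\cite{CCLMST23b}. The same authors then obtained distortion $2^{O(r\log r)}$ for $K_r$-minor-free graphs~\cite{CCLMST24}.

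These are the only proofs we know of, and each has two substantial parts. The first constructs \emph{shortcut partitions}, from a gridtree hierarchy~\cite{CCLMST23a} or from a buffered cop decomposition~\cite{CCLMST24}. The second, adapted from Filtser~\cite{Filtser20}, passes through the distance scales in increasing order, partitions the unassigned vertices afresh at each scale, and controls how the partitions at consecutive scales interact.

In this note we give a simpler proof, in which there is only one scale.

\begin{theorem}\label{thm:main}
The SPR problem has a solution with distortion $O(1)$ for every edge-weighted planar graph and every set of terminals. More generally, for every $r\ge 3$ it has a solution with distortion $O(16^r r^8)$ on $K_r$-minor-free graphs.
\end{theorem}

The main idea is that planarity does not depend on the edge lengths, so we are free to change them. After each edge is divided by roughly its distance to the terminals, a single partition has clusters of the right size everywhere, and ordinary Voronoi contraction finishes the job (Section~\ref{sec:spr}). For the partition we follow the strategy of~\cite{CCLMST24}, but arrange for the pieces to be trees that preserve short distances up to a constant error. The clusters are then obtained just by chopping trees (Section~\ref{sec:partition}). Remarks~\ref{rem:reduction} and~\ref{rem:partition} say which ideas are borrowed.

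The only outside fact we use is that planar graphs have no $K_5$ minor; a reader interested only in Question~\ref{q:main} may take $r=5$ throughout. Although the dependence on $r$ improves on~\cite{CCLMST24}, the planar constant is still large, and we have not tried to optimize it.

\section{Steiner Point Removal for planar graphs}\label{sec:spr}

We work with the following unit-scale form of the shortcut partitions of~\cite{CCLMST23a} and the approximate scattering partitions of~\cite{CCLMST23b}. A \EMPH{clustering} of a graph is a partition of its vertices into \EMPH{clusters} that induce connected subgraphs. An edge is \EMPH{crossing} if its endpoints lie in different clusters. Edges of a walk are always counted with multiplicity.

\begin{definition}[Shortcut Partition]\label{def:shortcut}
Let $c\ge 1$. A \EMPH{$c$-shortcut partition} of a graph with positive edge lengths is a clustering with two properties:
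\begin{itemize}
\item {[Diameter.]} Any two vertices in the same cluster are at distance at most $c$.
\item {[Low-hop.]} Any two vertices at distance at most $1$ are joined by a walk that has length at most $c$ and at most $c$ crossing edges.
\end{itemize}
\end{definition}

Theorem~\ref{thm:main} rests on two independent lemmas.

\begin{lemma}\label{lem:reduction}
Suppose that a connected graph $(V,E)$ has a $c$-shortcut partition for every choice of positive edge lengths. Then for all positive weights $w$ and every nonempty $K\subseteq V$, the SPR problem on $G=(V,E,w)$ has a solution with distortion $2^{10}c^4$, in which each edge $tt'$ has weight $\dist_G(t,t')$.
\end{lemma}

\begin{lemma}\label{lem:partition}
For $r\ge3$, every $K_r$-minor-free graph with positive edge lengths has a $c$-shortcut partition with $c=2^{r+1}r^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
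Delete the components without terminals and treat the others separately. If all weights are positive, combine the two lemmas. Otherwise add $\eta>0$ to every weight. There are finitely many minors on $K$, so one of them is returned for arbitrarily small $\eta$, and its distortion bound passes to the limit $\eta\to0$.
\end{proof}

We prove Lemma~\ref{lem:reduction} in the rest of this section, and Lemma~\ref{lem:partition} in Section~\ref{sec:partition}.

\subsection{Algorithm}

Write $\rho(v)\coloneqq\dist_G(v,K)$, and define the \EMPH{toll} of an edge $xy$ by
\[
\tau(xy)\coloneqq\rho(x)+w(xy)+\rho(y).
\]
If we contracted every vertex into its nearest terminal, an edge $e$ between two Voronoi cells would turn into an edge of weight up to $\tau(e)$. This fails because a short path far from the terminals may pay many tolls. We therefore first contract clusters, inside which travel is free. Let $\lambda\coloneqq4c$.

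\begin{enumerate}
\item \textbf{Rescale.} Give each edge the length $\ell(e)\coloneqq\lambda\cdot w(e)/\tau(e)$, and take a $c$-shortcut partition of $(V,E,\ell)$. By Claim~\ref{clm:local} below, each terminal is a cluster by itself.

\item \textbf{Contract the clusters.} In the resulting \EMPH{cluster graph} $\check G$, give each crossing edge $e$ the length $\tau(e)$, keeping parallel edges. Let $\cdist(u,v)$ be the distance in $\check G$ between the clusters of $u$ and $v$.

\item \textbf{Contract the Voronoi cells.} Take a shortest-path forest of $\check G$ rooted at the set of terminals, and contract each tree into its root. Give each edge $tt'$ of the resulting graph $M$ the weight $\dist_G(t,t')$.
\end{enumerate}

Only connected sets are contracted, so $M$ is a minor of $G$ with vertex set $K$. Let $f(v)$ be the terminal into which $v$ is contracted; it minimizes $\cdist(v,t)$ over $t\in K$.

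\begin{remark}\label{rem:reduction}
The lengths $\ell$ are a discrete version of the quasihyperbolic metric of Gehring and Palka~\cite{GP76}. Clusters whose size is proportional to their distance from a given set go back to Whitney, and are familiar from Lipschitz extension~\cite{LN05}. In~\cite{Filtser20,CCLMST23b} such clusters are produced scale by scale, and then linked to terminals level by level. From the analysis there we keep one idea, used in Claim~\ref{clm:global}: cutting a shortest path into pieces of length proportional to $\rho$. Those reductions need partitions of the induced subgraphs of $G$ under the original weights, whereas ours needs a partition of $G$ under new lengths.
\end{remark}

\subsection{Distortion Analysis}

Let $P$ be a walk starting at $u$, and let $xy$ be an edge of $P$, traversed from $x$ to $y$. By the triangle inequality, both $\rho(x)+w(xy)$ and $\rho(y)$ are within $w(P)$ of $\rho(u)$. Hence
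\begin{equation}\label{eq:toll}
2\bigl(\rho(u)-w(P)\bigr)\;\le\;\tau(e)\;\le\;2\bigl(\rho(u)+w(P)\bigr)\qquad\text{for every edge $e$ of $P$.}
\end{equation}
This translates the two properties of the partition back to the original weights.

\begin{claim}\label{clm:local}
Let $u,v\in V$.
\begin{enumerate}
\item[(a)] If $u$ and $v$ share a cluster, then $\dist_G(u,v)\le\rho(u)$. In particular, each terminal is a cluster by itself.
\item[(b)] If $\dist_G(u,v)\le\rho(u)/\lambda$, then $\cdist(u,v)\le\lambda\rho(u)$.
\end{enumerate}
\end{claim}

\begin{proof}
Every walk $P$ from $u$ with $\ell(P)\le c$ has $w(P)\le\rho(u)$. Indeed, otherwise \eqref{eq:toll} gives $\tau(e)<4w(P)$ on all its edges, and so $\ell(P)>\lambda/4=c$. Together with the diameter property, this proves~(a).

For (b), let $Q$ be a shortest path from $u$ to $v$ in $G$. Since $w(Q)\le\rho(u)/\lambda\le\rho(u)/2$, inequality \eqref{eq:toll} gives $\tau(e)\ge\rho(u)\ge\lambda w(Q)$ on all its edges, and so $\ell(Q)\le1$. The low-hop property provides a walk $P$ from $u$ to $v$ with $\ell(P)\le c$ and at most $c$ crossing edges. As shown above, $w(P)\le\rho(u)$, so by \eqref{eq:toll} each crossing edge has toll at most $4\rho(u)$. Thus $\cdist(u,v)\le4c\rho(u)=\lambda\rho(u)$.
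\end{proof}

Next we show that the cluster graph approximately preserves distances to terminals. Let $A\coloneqq2\lambda^2$.

\begin{claim}\label{clm:global}
For every $v\in V$ and $t\in K$, we have $\dist_G(v,t)\le\cdist(v,t)\le A\cdot\dist_G(v,t)$.
\end{claim}

\begin{proof}
Both bounds are trivial for $v=t$, so let $v\ne t$. For the lower bound, let $x_1y_1,\dots,x_my_m$ be the crossing edges along a shortest path in $\check G$ from $\{t\}$ to the cluster of $v$, and put $x_{m+1}\coloneqq v$. Then $x_1=t$, and $y_i$ shares a cluster with $x_{i+1}$. By Claim~\ref{clm:local}(a),
$\dist_G(x_i,x_{i+1})\le w(x_iy_i)+\rho(y_i)\le\tau(x_iy_i)$.
Summing over $i$ gives the bound.

For the upper bound we use induction on $\dist_G(v,t)$. On a shortest path from $v$ to $t$ in $G$, let $y$ be the first vertex with $\dist_G(v,y)>\rho(v)/\lambda$; it exists because $t$ satisfies this inequality. Let $x$ be the vertex before $y$. By Claim~\ref{clm:local}(b) and \eqref{eq:toll},
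\begin{align*}
\cdist(v,y)\le\cdist(v,x)+\tau(xy)
&\le\lambda\rho(v)+2\bigl(\rho(v)+\dist_G(v,y)\bigr)\\
&\le(\lambda^2+2\lambda+2)\cdot\dist_G(v,y)\le A\cdot\dist_G(v,y).
\end{align*}
Adding the inductive bound $\cdist(y,t)\le A\cdot\dist_G(y,t)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
By Claim~\ref{clm:global}, every vertex $v$ satisfies
\[
\dist_G(v,f(v))\le\cdist(v,f(v))=\min_{t\in K}\cdist(v,t)\le A\rho(v).
\]
For a crossing edge $xy$, the terminals $f(x)$ and $f(y)$ are equal or adjacent in $M$, and therefore
\[
\dist_M(f(x),f(y))\le\dist_G(f(x),f(y))\le A\rho(x)+w(xy)+A\rho(y)\le A\cdot\tau(xy).
\]
Sum this along a shortest path in $\check G$ between terminals $t$ and $t'$. Since $f$ is constant on clusters,
\[
\dist_M(t,t')\le A\cdot\cdist(t,t')\le A^2\cdot\dist_G(t,t')=2^{10}c^4\cdot\dist_G(t,t').
\]
The bound $\dist_M(t,t')\ge\dist_G(t,t')$ is the triangle inequality in $G$.
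\end{proof}

\section{Shortcut partitions from Steiner trees}\label{sec:partition}

We now prove Lemma~\ref{lem:partition}. In this section $G=(V,E,\ell)$ is a $K_r$-minor-free graph with positive edge lengths, and all lengths and distances refer to $\ell$. We partition $V$ into trees so that every path of length at most $1$ can be replaced by a few short paths in these trees. Then we chop each tree into clusters.

\subsection{Algorithm}

The algorithm builds vertex-disjoint trees in $G$. A vertex is \EMPH{assigned} once it joins a tree, and it never leaves that tree. One tree is \EMPH{older} than another if it was created first. Each vertex carries a \EMPH{list} of trees, initially empty and ordered from oldest to youngest. A \EMPH{region} is the vertex set of a component of the subgraph induced by the unassigned vertices. All vertices of a region will have the same list.

While there is a region $D$, let $(S_1,\dots,S_k)$ be its list and perform one of two steps.

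\begin{itemize}
\item \textbf{Plant.} Suppose that every $S_i$ has a neighbor $a_i\in D$. Let $T$ be a tree of minimum length in $G[D]$ containing $a_1,\dots,a_k$ (any single vertex if $k=0$). Create the tree $S_{k+1}\coloneqq T$, and append it to the list of every vertex in $D$. We call $T$ the \EMPH{skeleton} and $D$ the \EMPH{domain} of the new tree.

\item \textbf{Grow.} Otherwise, choose a tree $S_j$ with no neighbor in $D$. Let $X$ be the set of vertices of the younger trees $S_{j+1},\dots,S_k$. Take a shortest-path forest of $G[D\cup X]$ rooted at $X$ and truncated at distance $1$, and add each of its components to the tree containing its root. (If $j=k$, nothing is added.) Then delete $S_j$ from the lists of the vertices of $D$ that are still unassigned.
\end{itemize}

Every step assigns a vertex or else only shortens lists, so the algorithm terminates. The list of a vertex $v$ does not change after the step that assigns $v$; denote this final list by $L(v)$. A vertex can only join a tree on its list. Hence $L(v)$ includes the tree containing $v$, and every tree stays inside its domain. The \EMPH{depth} of an assigned vertex is its distance, within its tree, to the skeleton. It does not change as the tree grows.

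\begin{remark}\label{rem:partition}
Maintaining pairwise adjacent trees around a region is the classical cop decomposition~\cite{Andreae86,AST90,AGGNT19}. Three further ideas come from the buffered cop decomposition of~\cite{CCLMST24}: growing the younger parts when a part is cut off, charging that growth to older parts, and bounding the number of hops by induction on the number of nearby parts. (In the language of~\cite{BP24}, Claim~\ref{clm:list} below is a statement about weak reachability.) The skeletons in~\cite{CCLMST24} are shortest-path trees, whose branches may pass close to each other far from the root. Minimum Steiner trees cannot do this. As a result, all visits of a short path to one tree can be replaced by a single short tree path, and we need neither nets on the skeletons nor a count of nearby clusters. The lists take the place of the partition tree and its bags.
\end{remark}

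\subsection{Analysis}

\begin{claim}\label{clm:invariant}
Every list has at most $r-1$ trees, and every vertex has depth at most $r-2$. Moreover, between steps, every region $D$ with list $(S_1,\dots,S_k)$ satisfies the following.
\begin{enumerate}
\item[(a)] The trees $S_1,\dots,S_k$ are pairwise adjacent in $G$.
\item[(b)] Every assigned vertex with a neighbor in $D$ lies in some $S_i$ and has depth at most $r-1-i$.
\end{enumerate}
\end{claim}

\begin{proof}
Everything holds initially. Distinct regions are nonadjacent, so after a step on $D$ we need only check the regions inside $D$.

A planted tree $S_{k+1}$ is adjacent to all of $S_1,\dots,S_k$. This preserves (a) and exhibits a $K_{k+1}$ minor, so $k+1\le r-1$. The newly assigned vertices have depth $0\le r-1-(k+1)$, which preserves (b).

A growth step clearly preserves (a). The deleted tree $S_j$ has no neighbor in $D$, and no tree moves to a later position in the list, so (b) persists for previously assigned vertices. A newly assigned vertex is attached by a path of length at most $1$ to a vertex of some $S_i$, with $i>j$, that has a neighbor in $D$. Its depth is thus at most $r-1-(i-1)\le r-2$. This is what (b) requires, because $S_i$ moves to position $i-1$.
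\end{proof}

The next two claims concern the final trees.

\begin{claim}\label{clm:steiner}
Let $S$ be a tree with domain $D$. If $u,v\in S$ and $\dist_{G[D]}(u,v)\le1$, then $\dist_S(u,v)\le2r^2-3$.
\end{claim}

\begin{proof}
Let $T$ be the skeleton of $S$, chosen to contain $a_1,\dots,a_k$; here $k\le r-2$ by Claim~\ref{clm:invariant}. Let $x$ and $y$ be the vertices of $T$ closest in $S$ to $u$ and $v$. By the depth bound, $G[D]$ contains a path $R$ from $x$ to $y$ of length at most $2(r-2)+1=2r-3$.

On the path from $x$ to $y$ in $T$, mark for each $i$ the vertex closest in $T$ to $a_i$. The marks cut this path into at most $r-1$ segments. If we delete the edges of any one segment from $T$, each $a_i$ remains connected to $x$ or to $y$, and adding $R$ reconnects them all. By the minimality of $T$, no segment is longer than $R$. Therefore
\[
\dist_S(u,v)\le(r-1)(2r-3)+2(r-2)\le2r^2-3.\qedhere
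\]
\end{proof}

\begin{claim}\label{clm:list}
Let $Q$ be a path of length at most $1$, and let $S$ be the oldest tree that meets $Q$. Then $Q$ lies in the domain of $S$, and $S\in L(v)$ for every vertex $v$ of $Q$.
\end{claim}

\begin{proof}
Just before $S$ is planted, all of $Q$ is unassigned, so $Q$ lies in one region. As $Q$ meets $S$, this region is the domain of $S$. Hence $S$ is appended to the list of every $v\in Q$.

Suppose that $S=S_j$ is later deleted from the list of $v$, in a growth step on a region $D\ni v$ with list $(S_1,\dots,S_k)$. No vertex of $D$ joins $S$ in this step or afterwards, so $Q$ is not contained in $D$. Follow $Q$ from $v$ until it first leaves $D$, at a vertex $z$. Since $D$ is a region, $z$ was assigned before this step, and by Claim~\ref{clm:invariant}(b) it lies in some $S_i$. We have $i\ge j$ because $S_j$ is the oldest tree meeting $Q$, and $i\ne j$ because $S_j$ has no neighbor in $D$. So $z\in X$, and $v$ is within distance $1$ of $X$ in $G[D\cup X]$. Then $v$ is assigned in this step and keeps its list, a contradiction.
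\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Root each tree $S$ at an arbitrary vertex $s$, and delete from it every edge $xy$ with $\lfloor\dist_S(s,x)\rfloor\ne\lfloor\dist_S(s,y)\rfloor$. The remaining subtrees are the clusters. Each vertex of a cluster is within distance $1$ of its topmost vertex, so clusters have diameter at most $2$.

Define the \EMPH{cost} of a walk as its length plus its number of crossing edges. A path of length $b$ in one of the trees consists of an ascending part and a descending part, so it has at most $b+2$ crossing edges and cost at most $2b+2$. We prove the following by induction on $m$.

\begin{quote}
Let $Q$ be a path of length at most $1$ such that, for each vertex $v$ of $Q$, at most $m$ trees of $L(v)$ meet $Q$. Then the endpoints of $Q$ are joined by a walk of cost at most $(2^m-1)\cdot4r^2$.
\end{quote}

The case $m=0$ is vacuous, since $L(v)$ includes the tree containing $v$. For $m\ge1$, let $S$ be the oldest tree meeting $Q$, and let $x$ and $y$ be the first and last vertices of $Q$ in $S$. Replace the part of $Q$ from $x$ to $y$ by the path between them in $S$. By Claims~\ref{clm:list} and~\ref{clm:steiner}, this path has length at most $2r^2-3$, and hence cost at most $4r^2-4$. The edges of $Q$ just before $x$ and just after $y$, if present, cost at most $2$ each.

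What remains of $Q$ is at most two subpaths, both avoiding $S$. By Claim~\ref{clm:list}, $S$ belongs to $L(v)$ for all their vertices $v$, so these subpaths satisfy the hypothesis with $m-1$. Replacing them inductively gives a walk of cost at most
\[
4r^2+2\,(2^{m-1}-1)\cdot4r^2=(2^m-1)\cdot4r^2,
\]
which completes the induction.

By Claim~\ref{clm:invariant}, every path of length at most $1$ satisfies the hypothesis with $m=r-1$. Its endpoints are therefore joined by a walk of cost at most $2^{r+1}r^2$, which gives the low-hop property.
\end{proof}

\end{document}
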